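\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mh}{\widehat{\mathcal{M}}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\gb}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\sss}{\par\medskip\noindent\refstepcounter{equation}{\bfseries(\theequation)}\ }

\begin{document}
\title{Motivic gamma factors of symmetric determinants}
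\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the motivic Fourier transform of $|\det|^s$ on the space of symmetric matrices, at every non-degenerate quadratic form over the residue field. In odd dimension, its value is a complete invariant of the form up to similarity. Consequently, the product formula for the gamma factor in Sato's functional equation lifts to the Grothendieck ring of varieties only at split forms, even after completion and with an arbitrary epsilon factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be the relative invariant of an irreducible regular prehomogeneous vector space over a local field. Sato's fundamental theorem says that, on each open orbit of the dual space, the Fourier transform of $|f|^s$ is a power of the dual invariant times a function of $s$, the \emph{gamma factor}. See \cite{SS} for the archimedean case and \cite{Ig1} for the $p$-adic case. A basic example is the determinant on symmetric matrices of odd size $n=2m+1$. Over $\Q_p$ with $p$ odd, and with the usual normalizations, the gamma factor is
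$$\gamma_n(T)=\frac{1-T^{-1}}{1-\LL^{-1}T}\prod_{i=1}^{m}\frac{1-\LL^{2i}T^{-2}}{1-\LL^{-2i-1}T^2}$$
evaluated at $\LL=p$ and $T=p^{-s}$, up to a sign that records the Hasse invariant of the orbit \cite{Sw}. So it is a product of Tate's one-dimensional gamma factors, and its dependence on $s$ is the same on all orbits.

Product formulas of this kind are known in many settings. Denef and Gyoja \cite{DG} and Kazhdan and Polishchuk \cite{KP} proved them over finite fields, Cluckers and Herremans \cite{CH} treated character sums modulo $p^m$, and Etingof, Kazhdan and Polishchuk \cite{EKP} studied which functions can satisfy them. On the other hand, Cluckers and Loeser \cite{CL} and Hrushovski and Kazhdan \cite{HK} have constructed Fourier transforms with values in Grothendieck rings of varieties. An identity at that level would account at once for the identities over all local fields of large residue characteristic. This raises the question whether the product formula is the specialization of an identity in the Grothendieck ring. To our knowledge this has not been decided; we do not know of a place where it is stated as a conjecture.

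We show that the answer is negative, and we determine exactly how the formula fails. Let $q$ be a non-degenerate quadratic form of dimension $n$ over a field $k$ of characteristic zero. Theorem \ref{thm:formula} writes the motivic gamma factor $\Gamma_q(T)$ as a sum of $\lfloor n/2\rfloor+1$ explicit products, weighted by the classes of the varieties of totally isotropic subspaces of $q$. If $n$ is odd and $q$ is split, the sum collapses to $\gamma_n(T)$. Our main result, Theorem \ref{thm:main}, says that for no other form of odd dimension is $\Gamma_q(T)$ a multiple of $\gamma_n(T)$, even if the multiplier may be any Laurent polynomial over the completed Grothendieck ring. In fact, $\Gamma_q(T)$ determines $q$ up to similarity (Theorem \ref{thm:torelli}).

The proof has two steps. A stationary phase argument reduces the integral to exponential sums over the rank strata, and each of these sums can be recovered from $\Gamma_q(T)$. The sum over matrices of rank one gives the class of the quadric defined by $q$. We then read off the Witt index from this class by counting cycles modulo $2$ up to numerical equivalence. This equivalence relation is the one underlying Vishik's isotropic motives \cite{Vi}. That conics without points give unexpected classes in the Grothendieck ring goes back to Koll\'ar \cite{Ko}, and the use of torsion invariants in the completed ring goes back to Ekedahl \cite{Ek}.

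The scope of the result should be stated clearly. We only treat the trivial multiplicative character and forms that are defined over the residue field, which is enough to answer the question. What changes in the motivic setting are the zeros of the gamma factor (Corollary \ref{cor:zeros}). No new poles appear, so we obtain no counterexample to the motivic monodromy conjecture; see \cite{BSZ} for recent progress on that problem.

The paper is organized as follows. Section \ref{sec:def} contains the definition of the motivic gamma factor, and Section \ref{sec:comp} its computation. The main theorems are proven in Section \ref{sec:main}. In Section \ref{sec:ex} we give examples, including one in the Grothendieck ring of complex varieties, and we check that the product formula does lift for the determinant of a general square matrix.

\section{Motivic gamma factors}\label{sec:def}

\subsection{Preliminaries}

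\sss Throughout, $k$ is a field of characteristic zero and $R=k[[t]]$. We write $K_0(\Var_k)$ for the Grothendieck ring of $k$-varieties, $\LL$ for the class of the affine line, and $\M_k=K_0(\Var_k)[\LL^{-1}]$. We abbreviate $u=\LL^{-1}$. The ring $\Mh_k$ is the completion of $\M_k$ with respect to the subgroups generated by the classes $[X]\LL^{-i}$ with $\dim X-i\leq -d$, for $d\geq 0$. The elements $1-\LL^i$ with $i\neq0$ are units in $\Mh_k$. We prove our identities over $\M_k$, and our non-vanishing results over $\Mh_k$.

\sss We use the notation $(a;Q)_l=\prod_{i=0}^{l-1}(1-aQ^i)$, and we write $\gb{d}{i}{Q}$ for the Gaussian binomial coefficient, which is zero unless $0\leq i\leq d$. The Grassmannian of $i$-planes in $k^d$ has class $\gb{d}{i}{\LL}=\LL^{i(d-i)}\gb{d}{i}{u}$. We have
\begin{equation}\label{eq:binom}
\frac{(Q^{-d};Q)_i}{(Q;Q)_i}=(-1)^iQ^{\binom i2-di}\gb{d}{i}{Q}.
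\end{equation}
If $a=Q^{-M}$ for an integer $M\geq0$, the sum
$$\varphi_Q(a,b;c;z)=\sum_{l\geq0}\frac{(a;Q)_l(b;Q)_l}{(Q;Q)_l(c;Q)_l}z^l$$
is finite, and the $Q$-analog of the Chu--Vandermonde identity \cite[\S1.5]{GR} states that
\begin{equation}\label{eq:CV}
\varphi_Q\Big(a,b;c;\frac{c}{ab}\Big)=\frac{(c/b;Q)_M}{(c;Q)_M}.
\end{equation}

\sss Let $V$ be the affine space of symmetric $n\times n$ matrices over $k$, and let $N=\binom{n+1}{2}$ be its dimension. We denote by $V_r$ the locus of matrices of rank $r$. We identify a point $q$ of $V(k)$ with the quadratic form $w\mapsto w^{\top}qw$, and also with the linear form $X\mapsto\tr(qX)$ on $V$.

We write $F_j(q)$ for the variety of totally isotropic subspaces of dimension $j$. Thus $F_0(q)$ is a point and $F_1(q)$ is the projective quadric of $q$. If $q$ is non-degenerate, then $F_j(q)$ is smooth and projective, and it is empty for $j>n/2$. The \emph{Witt index} $w(q)$ is the largest $j$ such that $F_j(q)$ has a $k$-point, and $q$ is \emph{split} if $w(q)=\lfloor n/2\rfloor$. Two forms are \emph{similar} if one is isometric to a non-zero multiple of the other.

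\subsection{The Fourier transform}

\sss Let $\mu$ be the motivic measure on the arc space of $V$, normalized to have total mass $1$. Explicitly, if a set $A$ of arcs $Y=Y_0+Y_1t+\cdots$ is defined by a constructible condition $A'\subset V^{d}$ on $(Y_0,\ldots,Y_{d-1})$, then $\mu(A)=[A']\LL^{-Nd}$. Suppose that $A$ is stable under scaling by $\mathbb{G}_m$, and let $h$ be a linear form in finitely many of the $Y_i$. We set
$$\int_A\psi(h)=\mu(A\cap\{h=0\})-\mu(A\cap\{h=1\})\quad\in\M_k.$$
This agrees with the exponential integral of \cite{CL,HK}: the set $A\cap\{h\neq0\}$ is the product of $\mathbb{G}_m$ and $A\cap\{h=1\}$, and the sum of the additive character $\psi$ over $\mathbb{G}_m$ is $-1$.

\sss Let $q\in V(k)$ be non-degenerate. For $e\geq1$, let $h_e(Y)=\tr(qY_{e-1})$. This is the residue of $\tr(qX)\,dt$ for $X=t^{-e}Y$. The integral of $T^{\ord\det X}\psi(\mathrm{Res}\,\tr(qX)\,dt)$ over the ball $t^{-e}V(R)$ is the Laurent series
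$$\Gamma_{q,e}(T)=\LL^{Ne}T^{-ne}\sum_{i\geq0}\Big(\int_{\{\ord\det Y=i\}}\psi(h_e)\Big)T^i\quad\in\M_k((T)).$$

\begin{lemma}\label{lem:stat}
The series $\Gamma_{q,e}(T)$ does not depend on $e\geq1$.
\end{lemma}
\begin{proof}
Let $e\geq2$. The substitution $Y=tY'$ shows that the arcs with $Y_0=0$ contribute $\Gamma_{q,e-1}(T)$. We must show that the other arcs contribute zero.

Since $q$ is invertible, we can partition $V\setminus\{0\}$ according to the position of the first non-zero entry of $Y_0q$. On each part, there is a fixed matrix unit $E$ such that $c(Y_0)=\tr(EY_0q)$ is invertible. Put
$$g=1+\frac{t^{e-1}}{2c(Y_0)}E.$$
The map $Y\mapsto gYg^{\top}$ preserves $Y_0$, so it induces an automorphism of every jet scheme over this part. It also preserves $\ord\det Y$. Since $2e-2\geq e$, it changes $h_e$ by
$$\frac{\tr(qEY_0)+\tr(qY_0E^{\top})}{2c(Y_0)}=1.$$
Thus it identifies the sets $\{h_e=0\}$ and $\{h_e=1\}$, and their measures cancel.
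\end{proof}

\begin{definition}
The motivic gamma factor of $q$ is the series $\Gamma_q(T)=\Gamma_{q,1}(T)$.
\end{definition}

With the usual substitution $T=\LL^{-s}$, this is the value at $q$ of the Fourier transform of $|\det|^s$. No power of the dual invariant appears, because $\det q$ is a unit in $R$.

\section{Computation of the gamma factor}\label{sec:comp}

\subsection{The rank stratification}

\sss For every $q\in V(k)$, degenerate or not, we define
$$S_r(q)=[\{X\in V_r\,|\,\tr(qX)=0\}]-[\{X\in V_r\,|\,\tr(qX)=1\}].$$
In particular, $S_r(0)=[V_r]$. Over finite fields, the corresponding character sums are known from the association scheme of symmetric bilinear forms; see for instance \cite{Sc}.

\begin{lemma}\label{lem:rank}
For $0\leq j\leq n$, we have
\begin{equation}\label{eq:incidence}
\sum_{r=0}^{j}\gb{n-r}{j-r}{\LL}S_r(q)=\LL^{\binom{j+1}{2}}[F_j(q)].
\end{equation}
Equivalently, for $0\leq r\leq n$,
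\begin{equation}\label{eq:inverse}
S_r(q)=\sum_{j=0}^{r}(-1)^{r-j}\LL^{\binom{r-j}{2}+\binom{j+1}{2}}\gb{n-j}{r-j}{\LL}[F_j(q)].
\end{equation}
In particular, $S_0(q)=1$ and $S_1(q)=\LL[F_1(q)]-[\PP^{n-1}]$.
\end{lemma}
\begin{proof}
Let $I$ be the variety of pairs $(W,X)$ where $W$ is a $j$-plane and $X$ is a symmetric matrix with image in $W$. We compute the difference of the classes of the subvarieties $\{\tr(qX)=0\}$ and $\{\tr(qX)=1\}$ of $I$ in two ways.

Over $V_r$, the variety $I$ is a Zariski-locally trivial Grassmann bundle. This gives the left hand side of \eqref{eq:incidence}. Over the Grassmannian of $j$-planes, $I$ is a vector bundle of rank $\binom{j+1}{2}$, whose fiber over $W$ is spanned by the matrices $ww^{\top}$ with $w\in W$. The linear form $\tr(qX)$ vanishes on this fiber if and only if $W$ is totally isotropic. Over the complement of $F_j(q)$, the two subvarieties are therefore Zariski-locally trivial affine bundles of the same rank, and their classes cancel. What remains is the right hand side of \eqref{eq:incidence}.

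Formula \eqref{eq:inverse} follows by inversion, using that $\sum_i(-1)^i\LL^{\binom i2}\gb{d}{i}{\LL}=0$ for $d>0$.
\end{proof}

\sss Let $Z_n(T)=\sum_{i\geq0}\mu(\{\ord\det Y=i\})T^i$ be the motivic zeta function of the symmetric $n\times n$ determinant, with $Z_0(T)=1$. For $l\geq0$, we put
$$R_l(T)=\frac{(u;u^2)_l}{(u^3T^2;u^2)_l}.$$
Igusa proved that, for every odd prime $p$, the integral of $|\det|^s$ over the symmetric matrices with entries in $\Z_p$ is given by the formulas
\begin{equation}\label{eq:igusa}
Z_{2l}(T)=\frac{1-u^{2l+1}T}{1-uT}R_l(T),\qquad Z_{2l+1}(T)=\frac{1-u^{2l+1}}{1-uT}R_l(T)
\end{equation}
with $u=p^{-1}$ and $T=p^{-s}$ \cite[\S10.3]{Ig2}.

\begin{prop}\label{prop:strata}
The formulas \eqref{eq:igusa} hold in $\M_k[[T]]$. For every non-degenerate form $q$ of dimension $n$, we have
\begin{equation}\label{eq:strata}
\Gamma_q(T)=\sum_{r=0}^nS_r(q)\,T^{-r}Z_{n-r}(T).
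\end{equation}
\end{prop}
\begin{proof}
Let $A$ be a subvariety of $V_r$. We claim that
\begin{equation}\label{eq:local}
\sum_{i\geq0}\mu(\{Y_0\in A,\ \ord\det Y=i\})T^i=[A]\LL^{-N}T^{n-r}Z_{n-r}(T).
\end{equation}
Both sides are additive in $A$, so we may assume that there is a basis, depending algebraically on $Y_0\in A$, whose last $n-r$ vectors span the kernel of $Y_0$. In this basis,
$$Y=\begin{pmatrix}P&tB\\ tB^{\top}&tC\end{pmatrix}$$
with $P$ invertible. We replace $C$ by $C'=C-tB^{\top}P^{-1}B$. This change of variables is an automorphism on each jet scheme, and $\ord\det Y=n-r+\ord\det C'$. The claim follows.

Applying \eqref{eq:local} to the two subvarieties in the definition of $S_r(q)$, we get \eqref{eq:strata}. Applying it to $A=V_r$, we get the recursion
$$(1-u^NT^n)Z_n(T)=u^N\sum_{r=1}^n[V_r]T^{n-r}Z_{n-r}(T).$$
By \eqref{eq:inverse} with $q=0$, the class $[V_r]$ is a polynomial in $\LL$, and the same argument shows that this polynomial counts the matrices of rank $r$ over $\F_p$. Hence $Z_n(T)$ is the image of a universal series in $\Z[u^{\pm1}][[T]]$. The $p$-adic integrals satisfy the same recursion, so they are the specializations of this series at $u=p^{-1}$. Since \eqref{eq:igusa} holds for infinitely many $p$, it holds identically.
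\end{proof}

\begin{lemma}\label{lem:indep}
The series $T^{-r}Z_{n-r}(T)$, for $0\leq r\leq n$, are linearly independent over $\Mh_k$.
\end{lemma}
\begin{proof}
By \eqref{eq:igusa}, the constant term of $Z_d(T)$ is $(u;u^2)_{\lceil d/2\rceil}$, a unit in $\Mh_k$. So these series have distinct orders in $T$ and invertible initial coefficients.
\end{proof}

\subsection{A sum of products}

\sss For $d\geq0$, we set
$$D_d(T)=\frac{1-T}{1-u^dT}\cdot\frac{(u^{2\lceil d/2\rceil+2}T^2;u^2)_{\lfloor d/2\rfloor}}{(u^3T^2;u^2)_{\lfloor d/2\rfloor}}.$$
If $d\geq2$, the last factor in the numerator is $1-u^{2d}T^2$, so that the denominator $1-u^dT$ cancels.

\begin{lemma}\label{lem:sum}
We have $\displaystyle\sum_{i=0}^d(-1)^iu^{\binom i2}\gb{d}{i}{u}T^iZ_i(T)=D_d(T)$.
\end{lemma}
\begin{proof}
The cases $d=0$ and $d=1$ are immediate, so assume that $d\geq2$. Denote the left hand side by $\Sigma$. We group the terms with $i=2l$ and $i=2l+1$, and we use \eqref{eq:igusa} and the equality $(1-u^{2l+1})\gb{d}{2l+1}{u}=(1-u^{d-2l})\gb{d}{2l}{u}$. This gives
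$$(1-uT)\Sigma=\sum_{l\geq0}u^{\binom{2l}{2}}\gb{d}{2l}{u}T^{2l}R_l(T)\big(1+u^dT-(1+u)u^{2l}T\big).$$
Put
$$Q=u^2,\quad M=\lfloor d/2\rfloor,\quad a=Q^{-M},\quad b=u^{1-2\lceil d/2\rceil},\quad c=u^3T^2,\quad z=u^{2d}T^2,$$
and $\Phi(x)=\varphi_Q(a,b;c;x)$. Then $\{a,b\}=\{u^{-d},u^{1-d}\}$, so that $(u^{-d};u)_{2l}=(a;Q)_l(b;Q)_l$. We also have $(u;u)_{2l}=(u;Q)_l(Q;Q)_l$. By \eqref{eq:binom}, we obtain
$$(1-uT)\Sigma=(1+u^dT)\Phi(z)-(1+u)T\,\Phi(Qz).$$

Since $Qz=c/(ab)$, formula \eqref{eq:CV} shows that $\Phi(Qz)$ equals $G=(c/b;Q)_M/(c;Q)_M$. Comparing coefficients and then applying \eqref{eq:CV} once more, we find
$$\Phi(z)-\Phi(Qz)=\frac{(1-a)(1-b)z}{1-c}\,\varphi_Q(aQ,bQ;cQ;z)=\frac{(1-a)(1-b)z}{1-z}\,G.$$
Here $(1-a)(1-b)z=(1-u^d)(u-u^d)T^2$. Therefore
\begin{align*}
(1-u^dT)(1-uT)\Sigma&=G\big(1-u^{2d}T^2+(1-u^d)(u-u^d)T^2-(1+u)T(1-u^dT)\big)\\
&=G\,(1-T)(1-uT),
\end{align*}
which is the desired identity.
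\end{proof}

\begin{theorem}\label{thm:formula}
Let $q$ be a non-degenerate quadratic form of dimension $n$ over $k$. Then
$$\Gamma_q(T)=(-T)^{-n}\sum_{j=0}^{\lfloor n/2\rfloor}(-1)^j\,\LL^{\binom{j+1}{2}+\binom{n-j}{2}}\,[F_j(q)]\,D_{n-j}(T)$$
in $\M_k((T))$.
\end{theorem}
\begin{proof}
We substitute \eqref{eq:inverse} into \eqref{eq:strata}. With $d=n-j$ and $i=n-r$, the coefficient of $[F_j(q)]$ becomes
$$T^{-n}\LL^{\binom{j+1}{2}}\sum_{i=0}^d(-1)^{d-i}\LL^{\binom{d-i}{2}}\gb{d}{i}{\LL}T^iZ_i(T).$$
Since $\binom{d-i}{2}+i(d-i)=\binom d2-\binom i2$, the result follows from Lemma \ref{lem:sum}.
\end{proof}

\subsection{The split case}

\sss Assume that $n=2m+1$. For $0\leq l\leq m$, we put
$$\sigma_{2l}=(-1)^l\LL^{l(l+1)}\gb{m}{l}{\LL^2},\qquad\sigma_{2l+1}=-\sigma_{2l}.$$
The next statement is the motivic form of the classical product formula. We give a direct proof, because we will need the expansion \eqref{eq:gamma}.

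\begin{prop}\label{prop:split}
We have
\begin{equation}\label{eq:gamma}
\gamma_n(T)=\sum_{r=0}^n\sigma_rT^{-r}Z_{n-r}(T).
\end{equation}
If $q$ is a split non-degenerate form of dimension $n$, then $S_r(q)=\sigma_r$ for all $r$, and $\Gamma_q(T)=\gamma_n(T)$.
\end{prop}
\begin{proof}
It follows from \eqref{eq:igusa} that
$$Z_{2i+1}(T)-T^{-1}Z_{2i}(T)=\frac{1-T^{-1}}{1-uT}R_i(T).$$
So the right hand side of \eqref{eq:gamma} is $(1-T^{-1})/(1-uT)$ times $\sum_l\sigma_{2l}T^{-2l}R_{m-l}(T)$. Put $Q=u^2$ and take $m-l$ as the summation index. By \eqref{eq:binom} and \eqref{eq:CV}, this sum equals
\begin{align*}
&(-1)^m\LL^{m(m+1)}T^{-2m}\,\varphi_Q(Q^{-m},u;u^3T^2;Q^{m+1}T^2)\\
&\qquad=(-1)^m\LL^{m(m+1)}T^{-2m}\frac{(u^2T^2;Q)_m}{(u^3T^2;Q)_m}=\prod_{i=1}^m\frac{1-\LL^{2i}T^{-2}}{1-u^{2i+1}T^2}.
\end{align*}
This proves \eqref{eq:gamma}.

Now let $q$ be split. The Bruhat decomposition gives
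$$[F_j(q)]=\prod_{i=0}^{j-1}\frac{\LL^{2(m-i)}-1}{\LL^{i+1}-1},$$
where the right hand side is a polynomial in $\LL$. The system \eqref{eq:incidence} is unitriangular, so it suffices to check that the $\sigma_r$ solve it. By the Pascal rule for Gaussian binomial coefficients,
$$\sum_r\gb{n-r}{j-r}{\LL}\sigma_r=\LL^j\sum_l(-1)^l\LL^{l(l-1)}\gb{m}{l}{\LL^2}\gb{2m-2l}{j-2l}{\LL}.$$

We evaluate the last sum at $\LL=p$, for a prime $p$. By M\"obius inversion in the lattice of $\F_{p^2}$-subspaces of $\F_{p^2}^m$, it counts the $\F_p$-subspaces of dimension $j$ that contain no $\F_{p^2}$-line. These are the subspaces whose bases are linearly independent over $\F_{p^2}$. Their number is
$$\prod_{i=0}^{j-1}\frac{p^{2m}-p^{2i}}{p^j-p^i}=p^{\binom j2}\prod_{i=0}^{j-1}\frac{p^{2(m-i)}-1}{p^{i+1}-1}.$$
As this holds for all $p$, we obtain \eqref{eq:incidence} as an identity of polynomials in $\LL$. The last assertion follows from \eqref{eq:strata}.
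\end{proof}

\section{Recovering the quadratic form}\label{sec:main}

\subsection{Numerical cycles modulo two}

\sss Let $X$ be a connected smooth projective $k$-scheme. We denote by $N_i(X)$ the quotient of the Chow group $\mathrm{CH}_i(X)$ by the subgroup of the classes that have even intersection degree with every class of codimension $i$. Degrees are taken over $k$. The group $N_i(X)$ is killed by $2$, and it is a quotient of the finitely generated group of $i$-cycles modulo numerical equivalence. We set
$$\nu(X)=\sum_{i=0}^{\dim X}\dim_{\F_2}N_i(X)\,z^i\quad\in\Z[z],$$
and we extend this definition additively to disjoint unions.

\begin{lemma}\label{lem:nu}
The assignment $X\mapsto\nu(X)$ extends to a continuous group homomorphism $\nu\colon\Mh_k\to\Z((z^{-1}))$ such that $\nu(\LL x)=z\nu(x)$ for all $x$.
\end{lemma}
\begin{proof}
By the projection formula, correspondences act on the groups $N_i$. Thus the projective bundle formula and the blow-up formula for Chow motives apply to them. If $X'$ is the blow-up of $X$ along a smooth center $Y$ of codimension $c$, with exceptional divisor $E$, we get
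$$\nu(E)=(1+z+\cdots+z^{c-1})\nu(Y),\qquad\nu(X')-\nu(E)=\nu(X)-\nu(Y).$$
By Bittner's theorem \cite{Bi}, the group $K_0(\Var_k)$ is generated by the classes of smooth projective varieties, subject only to the blow-up relations. Hence $\nu$ is defined on $K_0(\Var_k)$.

The formula $\nu(X\times\PP^1)=(1+z)\nu(X)$ shows that $\nu(\LL x)=z\nu(x)$, so $\nu$ extends to $\M_k$. By resolution of singularities, the class of a variety of dimension $d$ is a linear combination of classes of smooth projective varieties of dimension at most $d$. Its image therefore has degree at most $d$ in $z$. This proves that $\nu$ is continuous and extends to $\Mh_k$.
\end{proof}

The map $\nu$ is not multiplicative. We will only use that it is linear over $\Z((\LL^{-1}))$.

\begin{lemma}\label{lem:witt}
Let $q$ be a non-degenerate quadratic form over $k$.
\begin{enumerate}
\item If $q$ is anisotropic, then $\nu(F_j(q))=0$ for all $j\geq1$.
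\item The value of the polynomial $\nu(F_1(q))$ at $z=1$ is $2w(q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Springer's theorem, an anisotropic form remains anisotropic over every extension of odd degree. So all closed points of $F_j(q)$ have even degree, which gives (1).

If $q$ has dimension $n$ and is the orthogonal sum of a hyperbolic plane and a form $q'$, then its quadric has the equation $xy+q'=0$. Separating the loci $x\neq0$ and $x=0$, we find
$$[F_1(q)]=\LL^{n-2}+1+\LL[F_1(q')].$$
Now (2) follows from (1) by induction on $w(q)$.
\end{proof}

\subsection{Failure of the product formula}

\begin{theorem}\label{thm:main}
Let $q$ be a non-degenerate quadratic form of odd dimension $n$ over $k$. The following are equivalent.
\begin{enumerate}
\item There exists a Laurent polynomial $\varepsilon(T)\in\Mh_k[T,T^{-1}]$ such that $\Gamma_q(T)=\varepsilon(T)\gamma_n(T)$ in $\Mh_k((T))$.
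\item We have $\Gamma_q(T)=\gamma_n(T)$ in $\M_k((T))$.
\item The form $q$ is split.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:split} shows that (3) implies (2), and (2) obviously implies (1). Assume that (1) holds, and write $n=2m+1$.

We first show that $\varepsilon(T)$ is constant. Put $H(T)=T^n(1-uT)(u^3T^2;u^2)_m$. By \eqref{eq:igusa} and \eqref{eq:strata}, the product $H(T)\Gamma_q(T)$ is a polynomial in $T$ of degree at most $n$. On the other hand,
$$H(T)\gamma_n(T)=(T-1)\prod_{i=1}^m(T^2-\LL^{2i})$$
is monic of degree $n$, with invertible constant term. Comparing the terms of highest and of lowest degree, we see that $\varepsilon(T)=\varepsilon$ lies in $\Mh_k$.

Lemma \ref{lem:indep}, applied to \eqref{eq:strata} and \eqref{eq:gamma}, now yields $S_r(q)=\varepsilon\sigma_r$ for all $r$. For $r=0$, this says that $\varepsilon=1$. For $r=1$, it says that $\LL[F_1(q)]-[\PP^{n-1}]=-1$, so that
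$$[F_1(q)]=1+\LL+\cdots+\LL^{n-2}$$
in $\Mh_k$. By Lemma \ref{lem:witt}, we conclude that $2w(q)=n-1$.
\end{proof}

\begin{theorem}\label{thm:torelli}
Let $q$ and $q'$ be non-degenerate quadratic forms of the same dimension $n$ over $k$. If they are similar, then $\Gamma_q(T)=\Gamma_{q'}(T)$.

Conversely, assume that $\Gamma_q(T)=\varepsilon\Gamma_{q'}(T)$ in $\Mh_k((T))$ for some $\varepsilon\in\Mh_k$. Then $\varepsilon=1$, and $q$ and $q'$ have the same Witt index over every field extension of $k$. If, moreover, $n$ is odd, then $q$ and $q'$ are similar.
\end{theorem}
\begin{proof}
Similar forms have isomorphic varieties $F_j$, so the first assertion follows from Theorem \ref{thm:formula}.

For the converse, Lemma \ref{lem:indep} and \eqref{eq:strata} give $S_r(q)=\varepsilon S_r(q')$ for all $r$. As before, $\varepsilon=1$ and $[F_1(q)]=[F_1(q')]$ in $\Mh_k$. Extension of scalars preserves dimensions, so this equality also holds in $\Mh_{k'}$ for every extension $k'$ of $k$. By Lemma \ref{lem:witt}, the Witt indices agree over $k'$. Finally, Izhboldin proved that two forms of the same odd dimension are similar if their Witt indices agree over all field extensions \cite{Iz}.
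\end{proof}

\subsection{Zeros}

\sss Let $n=2m+1\geq3$. The product $\gamma_n(T)$ vanishes at $T=-\LL$, and at $T=\pm\LL^i$ for $2\leq i\leq m$. Over a $p$-adic field, these zeros express that the corresponding distributions $(\pm1)^{\ord\det}|\det|^{-i}$ have Fourier transforms supported on the singular matrices.

By Theorem \ref{thm:formula}, the series $\Gamma_q(T)$ is a Laurent polynomial divided by $(u^3T^2;u^2)_m$. This denominator becomes a unit in $\Mh_k$ at each of the above values of $T$, so we can evaluate $\Gamma_q$ there.

\begin{cor}\label{cor:zeros}
Let $q$ be an anisotropic form of dimension $n=2m+1\geq3$. Then $\Gamma_q(\pm\LL^i)\neq0$ in $\Mh_k$ for $1\leq i\leq m$.
\end{cor}
\begin{proof}
Let $\tau=\pm\LL^i$. By Theorem \ref{thm:formula} and Lemma \ref{lem:witt}(1), the image of $\Gamma_q(\tau)$ under $\nu$ is obtained from $(-\tau)^{-n}\LL^{\binom n2}D_n(\tau)$ by replacing $\LL$ by $z$. Apart from $T=1$, the zeros of $D_n$ are of the form $\pm\LL^j$ with $m+2\leq j\leq2m+1$. Hence $D_n(\tau)\neq0$.
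\end{proof}

\begin{remark}
None of this is visible with rational coefficients. For odd $n$, the varieties $F_j(q)$ are homogeneous under a semisimple group of inner type. Their rational Chow motives are therefore sums of Tate motives, and do not depend on $q$. By Theorem \ref{thm:formula} and Proposition \ref{prop:split}, the identity $\Gamma_q(T)=\gamma_n(T)$ holds for every $q$ after passing to the Grothendieck ring of rational Chow motives.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Ternary forms}

\sss Let $n=3$, and let $C$ be the conic defined by $q$. Theorem \ref{thm:formula} and Proposition \ref{prop:split} give
\begin{equation}\label{eq:ternary}
\Gamma_q(T)=\gamma_3(T)+\big([C]-[\PP^1]\big)\frac{(1-T)(\LL^2+T)}{T^3(1-\LL^{-3}T^2)}.
\end{equation}
So the product formula already fails for the identity matrix over $\Q$. It also fails over $\C$, as an identity of motivic functions on the open orbit: at the generic point of that orbit, we get the generic conic, which has no rational point.

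\sss The failure over $\C$ can be seen in $\Mh_{\C}$ itself. Let $B$ be a complex variety, and let $q\colon B\to V_n$ be a family of non-degenerate forms. We define $\Gamma_{q/B}(T)\in\M_{\C}((T))$ by integrating over $B$ as well, that is, by working with subsets of the product of $B$ and the arc space of $V$. The proofs of Lemmas \ref{lem:stat} and \ref{lem:rank} and of Proposition \ref{prop:strata} only use constructions that are Zariski-locally trivial. So Theorem \ref{thm:formula} remains valid, with $F_j(q)$ replaced by the total space of the corresponding family over $B$.

\begin{example}
Let $S$ be a complex Enriques surface. Its Brauer group is isomorphic to $H^3(S,\Z)\cong\Z/2\Z$. Since period and index agree on surfaces \cite{dJ}, the non-zero class is represented by a smooth conic bundle $P\to S$. Topologically, this is an oriented $2$-sphere bundle whose Euler class is the generator of $H^3(S,\Z)$. That class is non-zero modulo $2$, so the Gysin sequence gives
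$$\dim H^2(P,\F_2)=\dim H^2(S,\F_2)<\dim H^2(S\times\PP^1,\F_2).$$
As in Lemma \ref{lem:nu}, the Betti numbers with coefficients in $\F_2$ extend to $\Mh_{\C}$; compare \cite{Ek}. Hence $[P]\neq[S][\PP^1]$ in $\Mh_{\C}$.

Partition $S$ into subvarieties over each of which $P$ is defined by a symmetric $3\times3$ matrix of regular functions. Let $B$ be their disjoint union, and let $q$ be the resulting family. Then
$$\Gamma_{q/B}(T)-[B]\gamma_3(T)=\big([P]-[S][\PP^1]\big)\frac{(1-T)(\LL^2+T)}{T^3(1-\LL^{-3}T^2)}\neq0$$
in $\Mh_{\C}((T))$.
\end{example}

\subsection{General square matrices}

\sss The obstruction is not a defect of the motivic Fourier transform as such. Replace $V$ by the space of all $n\times n$ matrices and $N$ by $n^2$, and let $q$ be an invertible matrix. Lemma \ref{lem:stat} and formula \eqref{eq:strata} hold with the same proofs, using $Y\mapsto gY$ in the first and independent bases of source and target in the second. The zeta function of the $d\times d$ determinant is $(u;u)_d/(uT;u)_d$ \cite[\S10.1]{Ig2}.

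The linear form $\tr(qX)$ is now non-zero on the space of matrices with image in $W$, for every $W\neq0$. So the right hand side of the analog of \eqref{eq:incidence} vanishes for $j>0$, and $S_r(q)=(-1)^r\LL^{\binom r2}\gb{n}{r}{\LL}$. By \eqref{eq:binom} and \eqref{eq:CV}, the gamma factor is
$$(-T)^{-n}\LL^{\binom n2}\varphi_u(u^{-n},u;uT;u^nT)=\prod_{i=1}^n\frac{1-\LL^{i-1}T^{-1}}{1-\LL^{-i}T}.$$
This is the classical product, and it holds in $\M_k((T))$ for every $q$. The difference with the symmetric case comes entirely from the isotropic subspaces in Lemma \ref{lem:rank}.

\end{document}
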